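# Time-optimal preparation of squeezed and non-Gaussian states in coupled qubit-boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement-based imaginary time evolution was recently shown numerically to prepare several bosonic states, with a performance that degrades as the Bogoliubov gap closes. Here we determine how fast the underlying qubit-boson coupling can prepare an arbitrary state. We keep the single-mode squeezing Hamiltonian, of squeezing strength $\lambda$, and the phase rotation, and we allow qubit rotations between couplings of adjustable duration. Every even-parity state with at most $N$ photons is then prepared deterministically, to error $\delta$, in coupling time $[\ln(2N+1)+O(\ln(1/\delta))]/2\lambda$. A lower bound for all adaptive protocols matches this target by target, including the leading constant. Cat states need no quartic Hamiltonian, and excited squeezed states need a time only logarithmic in the inverse gap. Moreover, any unitary or two-outcome measurement on the even quasiparticle levels up to $N$ takes time $O(\ln(N/\delta)/\lambda)$, independently of the gap. All results are proved in the untruncated Fock space.

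## I. INTRODUCTION

Bosonic codes and quantum-enhanced sensors both start from a nonclassical state of an oscillator, which is usually made by coupling the oscillator to a qubit. Rotations of the qubit and of the oscillator phase are often much faster than this coupling. It is then natural to ask how long the coupling must act to prepare a given state.

Measurement-based imaginary time evolution (MITE) prepares eigenstates by alternating weak energy measurements with a feedback unitary [1]. Zhang *et al.* [2] recently applied it to the single-mode squeezing Hamiltonian, with a phase rotation as feedback. Their simulations in a truncated Fock space converge to the squeezed vacuum and to an excited squeezed state. Cat states are obtained from a separate quartic Hamiltonian. No convergence proof or bound on the running time is given. Some trajectories fail as the Bogoliubov gap $\Omega$ closes, and spectral resolution is identified as the limit of the method.

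Coherent control offers another route. Arbitrary states can be built level by level [3,4], and controlled squeezing is universal when combined with Gaussian operations and qubit rotations [5,6]. The work closest to ours is the two-photon Law–Eberly protocol of Gorgichuk *et al.* [7]. With instantaneous qubit pulses, it prepares any even state of at most $N$ photons in time $O(\ln N)$. On the coupling used here, its guarantee is $(\pi/2\lambda)\ln N+O(1/\lambda)$ (see Sec. IV C). In the other direction, squeezing raises the energy at most exponentially, which gives logarithmic lower bounds. Such a bound appears in Ref. [8], where squeezers also accelerate state transfer from a qubit register. We know of no protocol that meets this bound, with its constant, for general states.

In this paper, we give such a protocol for the coupling of Ref. [2]. Our main result, Theorem 2, shows that the optimal time is $(\ln N)/2\lambda$ up to an additive term that depends only on $\lambda$ and the accuracy. To this order the photon number of the target fixes the cost, and a complicated non-Gaussian state is no slower to make than a squeezed vacuum of the same size. Theorem 1 shows that the gap does not limit spectral resolution. Both theorems use controls that Ref. [2] does not, namely ancilla rotations between couplings and short couplings of adjustable duration. For the squeezed vacuum we also find the exact minimum number of couplings of fixed duration.

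Several ingredients are known. Treating fast controls as free is standard in time-optimal control [9]. Squeezing is a translation in the logarithm of a quadrature [10], and it amplifies interactions [11,12]. Quadrature-dependent and number-dependent qubit rotations come from quantum signal processing [13–15]. We also use pairwise splitting of amplitudes [16], nearest-neighbor decompositions of unitaries [17], and quantum walks as measuring devices [18]. The new step is a circuit that processes all photon-number scales in parallel, with an overhead that does not grow with their number.

## II. Control of the mode through the ancilla

### A. Physical system

We set $\hbar=1$ and consider

$$H=\omega a^\dagger a+\frac{\lambda}{2}(a^2+a^{\dagger2}),\qquad 0<\lambda<\omega. \tag{1}$$

With $a=(x+ip)/\sqrt2$, define

$$A=\frac{x^2+p^2}{2},\qquad B=\frac{x^2-p^2}{2},\qquad D=\frac{xp+px}{2},$$

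so that $H=\omega A+\lambda B-\omega/2$. The eigenstates are $|E_n\rangle=e^{irD}|n\rangle$, with spacing $\Omega=\sqrt{\omega^2-\lambda^2}$ and $\cosh2r=\omega/\Omega$.

A *protocol* is a finite sequence of the following operations, each of which may depend on earlier measurement outcomes:

- the coupling $U(t)=e^{-itH\otimes Y}$, with $t>0$;
- a phase rotation $R(\varphi)=e^{-i\varphi a^\dagger a}$;
- a rotation, measurement or reset of the ancilla qubit.

Its *coupling time* is the largest total duration of the couplings over all measurement records. Any finite run of MITE for Eq. (1) is a protocol, with $t=\epsilon$ in every step. All operations preserve photon-number parity, so only even states can be reached from the vacuum.

For an even pure state $\psi$, let $T_\delta(\psi)$ be the infimum of the coupling times of protocols that take the vacuum to a state $\rho$ with $\langle\psi|\rho|\psi\rangle\ge1-\delta^2$. Here $\rho$ is averaged over all outcomes, so there is no postselection.

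Throughout, $0<\delta\le1/8$. The letter $C$ denotes absolute constants, which may change from line to line. The eigenstates of $Z$ are written $\uparrow,\downarrow$.

### B. Speed limit for adaptive protocols

Let $z=\langle 2a^\dagger a+1\rangle$, and define

$$G_s(z)=\cosh(\operatorname{arccosh}z+s)=z\cosh s+\sqrt{z^2-1}\,\sinh s .$$

For $s\ge0$ this function is increasing and concave in $z\ge1$. It satisfies $G_s\circ G_{s'}=G_{s+s'}$ and $G_s(z)\le ze^s$.

**Lemma 1.** A protocol of coupling time $T$ takes a state with value $z$ to an averaged state with value at most $G_{2\lambda T}(z)$.

*Proof.* The Cauchy–Schwarz inequality gives $\langle x^2\rangle\langle p^2\rangle\ge\langle D\rangle^2+1/4$, and hence

$$2|\langle D\rangle|\le\sqrt{z^2-1}. \tag{2}$$

Apply this in each eigenspace of $Y$ and use concavity. The same bound then holds for $2|\langle DY\rangle|$. During a coupling $\dot z=-4\lambda\langle DY\rangle$, so $U(t)$ takes $z$ to at most $G_{2\lambda t}(z)$.

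The other operations preserve $z$ on average. We now use induction backward from the end of the protocol. At a measurement with remaining time $t$, the outcomes have probabilities $w_k$ and values $z_k$, and concavity gives $\sum_kw_kG_{2\lambda t}(z_k)\le G_{2\lambda t}(z)$. This proves the claim. ∎

The lemma remains true if the ancilla can interact with further registers that do not touch the mode.

### C. Translations and masks

We call $e^{isDZ}$ and $e^{isp^2Z}$ *elementary gates*, and assign each the time $|s|/\lambda$. The next lemma, proved in Appendix A, justifies this.

**Lemma 2.** Consider a circuit of phase rotations, ancilla operations and elementary gates, of total time $T$. On inputs with $\|A\Phi\|\le E$, it is approximated to error $\delta$ by a protocol of coupling time $T$. The number of operations is polynomial in the size of the circuit and in $E$, $1/\delta$, $\omega/\lambda$ and $e^{\lambda T}$.

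We represent an even momentum wave function $\psi(p)$ by

$$f(y)=\sqrt{2\ln2}\;2^{y/2}\psi(2^y),\qquad y=\log_2|p| .$$

This is a unitary map from the even sector onto $L^2(\mathbb R)$. Since $D=i(p\partial_p+1/2)$, the gate

$$S(s)=e^{i(s\ln2)DZ}$$

translates the $\uparrow$ component by $s$ and the $\downarrow$ component by $-s$. A translation of length $|s|$ takes time $|s|\ln2/\lambda$.

A *mask* is multiplication by a piecewise constant function $V(y)\in SU(2)$ with finitely many jumps. Its cost is governed by the variable $u=p^2=4^y$. Note that

$$\text{the interval }[y,y+w)\text{ has }u\text{-length at least }w4^y. \tag{3}$$

We say that $V$ *resolves* a joint state $\Phi$ *at scale* $\mu$ if the support of $\Phi$ is made up of the following two kinds of sets:

1. points at $u$-distance at least $\mu$ from every jump of $V$;
2. disjoint intervals, of $y$-length at most 1 and $u$-length at least $\mu$, on each of which both $\Phi$ and $V$ are constant.

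**Lemma 3.** Given $V$, $\mu\ge1$ and $u_{\max}$, there is a circuit $W$ of ancilla rotations and elementary gates, of time at most $3\mu^{-1/5}/\lambda$, such that

$$\|(W-V)\Phi\|\le C\mu^{-1/5}\|\Phi\|$$

for every $\Phi$ that is supported in $u\le u_{\max}$ and resolved at scale $\mu$. The circuit has $O(u_{\max}+\mu)$ gates.

The proof is in Appendix B. The time does not depend on the number of jumps. By Eq. (3), moving the whole pattern to larger $y$ makes masks exponentially cheaper, while the move itself costs only linearly.

All gates are unitary, so the errors in a circuit add. Each error may be evaluated on the ideal state that enters the corresponding mask.

## III. Squeezed state preparation

### A. Exact preparation with a fixed coupling

We first keep the duration $\epsilon$ fixed, as in Ref. [2]. Define $\ell\ge0$ by $\sinh\ell=(\lambda/\Omega)|\sin\Omega\epsilon|$. The construction below is a version of squeezing by repeated frequency jumps [19].

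**Proposition.** Let $0<\ell<r$. If every coupling has duration $\epsilon$, the least number of couplings that prepares $|E_0\rangle$ exactly from the vacuum is $\lceil r/\ell\rceil$.

*Proof.* The Heisenberg equation gives

$$e^{i\epsilon H}ae^{-i\epsilon H}=\Big(\cos\Omega\epsilon-\frac{i\omega}{\Omega}\sin\Omega\epsilon\Big)a-\frac{i\lambda}{\Omega}\sin(\Omega\epsilon)\,a^\dagger .$$

Thus $e^{\pm i\epsilon H}$ equals $e^{i\ell D}$ up to phase rotations on either side.

With the ancilla in an eigenstate of $Y$, each coupling therefore squeezes by $\ell$ along an axis of our choice. After $m$ couplings, the squeezing parameter depends continuously on these axes. It equals $m\ell$ if they are parallel, and is at most $\ell$ if they alternate between two perpendicular directions. So it takes the value $r$ for $m=\lceil r/\ell\rceil$, and a last rotation aligns the axis.

Conversely,

$$e^{-i\ell D}Ae^{i\ell D}=A\cosh2\ell-B\sinh2\ell, \tag{4}$$

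and Eq. (2) holds for $B$, which is a rotated copy of $D$. One coupling therefore takes $z$ to at most $G_{2\ell}(z)$. The induction in Lemma 1 then gives $\cosh2r\le\cosh2m\ell$. ∎

Ref. [2] finds trapped trajectories at $\omega=1$, $\lambda=0.95$ and $\epsilon=0.2$. For these values $r\approx0.916$ and $\ell\approx0.189$, so five couplings prepare the ground state exactly.

### B. Measurement near the stability boundary

One step of MITE has the Kraus operators $\cos(\epsilon H+\pi/4)$ and $\sin(\epsilon H+\pi/4)$. Its outcome distributions in $|E_0\rangle$ and $|E_2\rangle$ have Bhattacharyya overlap at least $|\cos2\epsilon\Omega|$. An uninterrupted run therefore needs at least of order $(\epsilon\Omega)^{-2}$ steps to distinguish these levels.

Ancilla control alone still needs a time of order $1/\Omega$, because the two evolutions of the ancilla differ by a generator of norm $2\Omega$. Combining it with phase rotations removes the dependence on the gap.

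**Theorem 1.** Let $\mathcal E_N$ be the span of the $|E_n\rangle$ with even $n\le N$. Let $M_0,M_1$ be operators on $\mathcal E_N$ with $M_0^\dagger M_0+M_1^\dagger M_1=1$. There is a protocol with one ancilla readout and coupling time at most

$$\frac{C}{\lambda}\ln\frac{N+2}{\delta}$$

whose Kraus operators $M_k'$ satisfy $\sum_k\|(M_k'-M_k)\chi\|^2\le\delta^2\|\chi\|^2$ for all $\chi\in\mathcal E_N$. The same holds with Fock states in place of the $|E_n\rangle$.

Taking $M_1=0$ gives an arbitrary unitary.

*Proof.* In the variable $y$, the state $|E_n\rangle$ is the Fock state $|n\rangle$ translated to the right by $r/\ln2$. The Fock case corresponds to $r=0$.

Appendix C gives an interval of length $2L$ that starts at $y\ge-L$ and is divided into $Q$ cells of length $w\le1$. It also gives an isometry $\iota$ from $\mathcal E_N$ into the functions that are constant on these cells, with $\|\iota\chi-\chi\|\le\delta\|\chi\|/4$. Here $L=O(\ln[(N+2)/\delta])$, while $Q$ and $1/w$ are polynomial in $(N+2)/\delta$. None of these parameters depends on $r$.

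With the ancilla in $\uparrow$, apply $S(b+L)$, which moves the interval into $y\ge b$. We choose $b$ below. The isometry

$$\iota\chi\uparrow\;\longmapsto\;\iota M_0\chi\uparrow+\,\iota M_1\chi\downarrow$$

extends to an element of $SU(2Q)$ acting on cells and ancilla. Order the basis as $(0,\uparrow),(0,\downarrow),(1,\uparrow),(1,\downarrow),\dots$

Any element of $SU(d)$ is a product of at most $2d-3$ layers of $SU(2)$ rotations on disjoint neighboring pairs. To see this, eliminate the matrix entry $(i,j)$ below the diagonal in layer $d-i+2j-1$. Do so by a rotation of rows $i-1$ and $i$ that leaves the entry $(i-1,j)$ nonnegative. The matrix that remains is the identity. Within one layer, all the indices $i$ have the same parity.

There are thus two kinds of layers. A layer acting on the pairs $(j,\uparrow),(j,\downarrow)$ is a mask. A layer acting on the pairs $(j,\downarrow),(j+1,\uparrow)$ has the form $S(w/2)VS(-w/2)$, since $S(-w/2)$ brings each such pair onto a common interval.

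In total we use at most $4Q$ masks and translations of length at most $4Qw=8L$. By Eq. (3), every mask resolves the state at scale $\mu=w4^{b-1}$. Some $b=O(\ln[(N+2)/\delta])$ makes the total error $4QC\mu^{-1/5}$ at most $\delta/4$ and the total time of the masks at most $1/\lambda$.

Finally, measure $Z$, reset the ancilla to $\uparrow$, and apply $S(-b-L)$. Replacing states by their images under $\iota$ costs $\delta/4$ at the input and $\delta/4$ at the output. Lemma 2 is applied with error $\delta/4$. The errors sum to $\delta$, and the time is $O((b+L)/\lambda)$. ∎

The order $\ln N$ is optimal for fixed $\delta$ (see Appendix E).

Theorem 1 also gives gap-independent ground state preparation from unknown states. Let $M_0$ keep the lower half of the levels, and let $M_1$ move the upper half onto the lower half. After $\lceil\log_2(N/2+1)\rceil$ such measurements, every state on $\mathcal E_N$ has been mapped to $|E_0\rangle$. Dividing the allowed error among them gives a total time $O(\ln(N+2)\ln[(N+2)/\delta]/\lambda)$.

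## IV. Non-Gaussian state preparation

### A. Optimal time for an arbitrary target

Let $N_\delta(\psi)$ be the least integer $N\ge0$ for which $\psi$ has more than $N$ photons with probability at most $\delta^2$.

**Theorem 2.** For every even state $\psi$ and all $0<\lambda<\omega$,

$$\ln(2N_{2\delta}+1)-2\ln\frac1\delta\;\le\;2\lambda\,T_\delta(\psi)\;\le\;\ln(2N_{\delta/2}+1)+C\ln\frac1\delta . \tag{5}$$

The upper bound is attained without measurements, by a number of operations polynomial in $N_{\delta/2}$, $1/\delta$ and $\omega/\lambda$.

In particular, the worst-case time over even states with at most $N$ photons is $[\ln(2N+1)+O(\ln(1/\delta))]/2\lambda$.

*Proof of the lower bound.* Let $N=N_{2\delta}$, and assume $N\ge1$, since otherwise the bound is trivial. The projector $\Pi$ onto $N$ or more photons satisfies $\|\Pi\psi\|>2\delta$.

Let $\Phi$ purify the output $\rho$. The fidelity condition gives a unit vector $\chi$ with $\psi\otimes\chi=c\Phi+\Phi^\perp$, where $|c|\le1$ and $\|\Phi^\perp\|\le\delta$. Hence $\|\Pi\Phi\|\ge\delta$, and the output satisfies

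$$z\ge\delta^2(2N_{2\delta}+1). \tag{6}$$

Lemma 1 gives $z\le e^{2\lambda T}$, which proves the bound. ∎

### B. Construction of the protocol

We map both the target and the vacuum to one reference state, and then run the first map backward. The construction starts from a step function whose cells become finer as $y$ grows.

Fix a real offset $b$ and integers $J\ge1$, $q\ge2$. The *blocks* are

$$I_i=[b+i,b+i+1),\qquad 0\le i<J .$$

The *margins* of a block are its first and last subintervals of length $2^{-q}$. A function is *regular* if it vanishes outside the blocks and on their margins, and is constant on each of the $2^{2i+q}$ equal cells of $I_i$.

**Lemma 4.** Let $\psi$ be an even state with at most $N$ photons, and let $L\ge3$ be an integer. Put

$$q=3L,\qquad J=\big\lceil\tfrac12\log_2(2N+1)+\tfrac32L+1\big\rceil .$$

There are an angle $\varphi$ and an offset $b_0\in[-L-1,-L]$ such that $R(\varphi)\psi$ is within $4\cdot2^{-L/2}$ of a normalized regular function with offset $b_0$.

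**Lemma 5.** Let $f$ be normalized and regular with offset $b$, and suppose that $\mu_0=4^{b-q-2}\ge1$. Then $f\uparrow$ is mapped exactly to $1_{I_0}\uparrow$ by translations of total length at most $J+1$ and $O(J^2+q)$ masks. Each mask resolves the state on which it acts at a scale $\mu_j\in[1,4^{b+J}]$, and

$$\sum_j\mu_j^{-1/5}\le C\mu_0^{-1/5}. \tag{7}$$

These lemmas are proved in Appendices C and D. In Lemma 5, neighboring cells are merged in all blocks simultaneously until each block is uniform. The blocks are then collected in one sweep at the maximum speed. The essential feature is that the right side of Eq. (7) does not depend on $J$.

*Proof of the upper bound in Theorem 2.* Let $\psi'$ be the normalized projection of $\psi$ onto at most $N=N_{\delta/2}$ photons. Its trace distance from $\psi$ is at most $\delta/2$.

Apply Lemma 4 to $\psi'$ with $L=\lceil2\log_2(64/\delta)\rceil$, so that the error is at most $\delta/16$. Perform $R(\varphi)$ and then $S(b-b_0)$, with the ancilla in $\uparrow$. This moves the regular function to offset $b$. Now run the circuit of Lemma 5, implementing its masks by Lemma 3.

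By Eq. (7), some $b=O(\ln(1/\delta))$, independent of $\psi$, makes the total mask error at most $\delta/16$ and the total mask time at most $1/\lambda$. We obtain a circuit $\mathcal V_\psi$ that takes $\psi'\uparrow$ to within $\delta/8$ of $1_{I_0}\uparrow$. Its time is at most

$$\frac{(b-b_0+J+1)\ln2+1}{\lambda}\le\frac{\ln(2N+1)+C\ln(1/\delta)}{2\lambda}.$$

The same construction with $N=0$ and the same $b$ gives a circuit $\mathcal V_0$ for the vacuum, of time $O(\ln(1/\delta)/\lambda)$. The inverse of an elementary gate is elementary and takes the same time. Hence $\mathcal V_\psi^{-1}\mathcal V_0$ has the required time, and it takes $|0\rangle\uparrow$ to within $\delta/4$ of $\psi'\uparrow$.

Applying Lemma 2 with error $\delta/4$ gives a protocol whose output has trace distance at most $\delta$ from $\psi\uparrow$. Both states are pure, so the fidelity is at least $1-\delta^2$.

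All masks act in $u\le4^{b+J+1}$, and this bound and $e^{\lambda T}$ are both polynomial in $(N+1)/\delta$. Lemmas 2 and 3 then give the stated number of operations. ∎

### C. Cat states and excited squeezed states

For the targets considered in Ref. [2], the quantities $N_\delta$ can be replaced by mean photon numbers (see Appendix E). For every even $n$, including the ground state $n=0$,

$$T_\delta(|E_n\rangle)=\frac1{2\lambda}\ln\frac{(2n+1)\,\omega}{\Omega}+O\!\left(\frac{\ln(1/\delta)}{\lambda}\right). \tag{8}$$

For the even cat state $|C_\alpha\rangle\propto|\alpha\rangle+|-\alpha\rangle$ with $|\alpha|\ge1$,

$$T_\delta(|C_\alpha\rangle)=\frac{\ln|\alpha|}{\lambda}+O\!\left(\frac{\ln(1/\delta)}{\lambda}\right). \tag{9}$$

The implied constants are absolute, and Eq. (9) uses only the quadratic Hamiltonian (1).

For comparison, alternating the generators $\lambda BX$ and $\lambda DY$ produces a two-photon Jaynes–Cummings interaction of strength $g_2=\lambda/2$. Each swap in the protocol of Ref. [7] needs an angle of at most $\pi/2$. Its time is therefore bounded by

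$$\sum_{j\le N/2}\frac{\pi}{2g_2\sqrt{2j(2j-1)}}=\frac{\pi}{2\lambda}\ln N+O(1/\lambda).$$

At fixed accuracy, Theorem 2 lowers this leading coefficient by a factor of $\pi$ and shows that no further reduction is possible.

## V. SUMMARY AND OUTLOOK

We have found the optimal coupling time for preparing any even state with the interaction of Ref. [2], up to an additive term of order $\ln(1/\delta)/\lambda$. Measurement and feedback cannot improve on it. The Bogoliubov gap enters only through the logarithm of the photon number of the target. The coupling time needed to measure and control the low-lying levels does not depend on the gap at all.

These results have limits. Ancilla and phase rotations are treated as instantaneous, and polynomially many are used. In Theorem 1 their number also grows polynomially with $\omega/\Omega$. The constant $C$ is not optimized, so the exact protocol of Ref. [7] may be faster for small $N$ or very small $\delta$. We have not analyzed loss, and intermediate photon numbers can exceed those of the target by a polynomial in $1/\delta$ in Theorem 2, and in $N/\delta$ in Theorem 1. Finally, we do not prove convergence of the fixed-angle feedback rule of Ref. [2] itself.

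Natural next questions are whether the accuracy term in the upper bound can be removed at fixed $N$, and what the optimal time is for several modes sharing one qubit.

## Appendix A: Synthesis of the elementary gates

The constant in $H$ only rotates the ancilla and can be cancelled. Ancilla rotations turn $Y$ into $\pm Z$, and

$$R(\varphi)^\dagger BR(\varphi)=B\cos2\varphi+D\sin2\varphi .$$

So all the generators $\pm(\omega A+\lambda B\cos\vartheta+\lambda D\sin\vartheta)Z$ are available. With $\kappa=(1+\lambda/\omega)/2\in(0,1)$, we have

$$\lambda D=\tfrac12(\omega A+\lambda D)-\tfrac12(\omega A-\lambda D),$$

$$\lambda p^2=\kappa(\omega A-\lambda B)-(1-\kappa)(\omega A+\lambda B).$$

Thus $\pm\lambda DZ$ and $\pm\lambda p^2Z$ are convex combinations of two available generators. Divide each elementary gate into slices of duration $\Delta t\ll1/\omega$. Replace each slice by the two corresponding couplings, whose durations sum to $\Delta t$.

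The operators $A,B,D$ span the Lie algebra of the metaplectic group. By the Baker–Campbell–Hausdorff formula in this finite-dimensional group, the replacement differs from the slice by a factor $e^{-iK}$ in each eigenspace of $Z$. Here $K$ is a real combination of $A,B,D$ with coefficients $O((\omega\Delta t)^2)$.

Since $\|B\Phi\|,\|D\Phi\|\le C\|A\Phi\|$, one slice contributes an error of at most $C(\omega\Delta t)^2\|A\Phi\|$.

The commutators of $A$ with $D$ and with $p^2$ are multiples of $B$ and $D$. Along the exact circuit this gives $d\|A\Phi\|/dt\le C\lambda\|A\Phi\|$. The other operations preserve $\|A\Phi\|$, with a measurement regarded as an isometry that records its outcome.

The total error is therefore at most $C\omega^2T\Delta t\,e^{C\lambda T}E$. Choosing $\Delta t$ to make this at most $\delta$ proves Lemma 2.

## Appendix B: Implementation of masks

We use the following result of Haah (Theorem 2 of Ref. [13]). Let $W(t)$ be a matrix Laurent polynomial of degree $n$ whose exponents all have the parity of $n$, and suppose that $W(t)\in SU(2)$ for $|t|=1$. Then $W(t)$ is a constant element of $SU(2)$ times $n$ factors $t\Pi_j+t^{-1}(1-\Pi_j)$, where the $\Pi_j$ are rank-one projectors.

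Using Euler angles, write $V$ as a product of three masks $e^{i\theta(u)\sigma}$. Each $\sigma$ is a Pauli matrix, and each $\theta$ jumps only where $V$ does. We implement the three factors separately.

Extend $\theta$ as a constant to $u\le0$, and then periodically from $[-P/2,P/2)$, with $P=2(u_{\max}+\mu)$. For $u\in[0,u_{\max}]$, let $\rho(u)$ be the smaller of $\mu$ and the distance to the jumps of $V$. The periodic function is constant within distance $\rho(u)$ of $u$.

Set $\tau=\mu^{-1/5}$, and let $g$ be the convolution of $e^{i\theta}$ with the Fejér kernel

$$\frac{1-\cos\tau v}{\pi\tau v^2}.$$

This kernel is a probability density. Its Fourier transform is supported in $[-\tau,\tau]$, and its mass outside $[-\rho,\rho]$ is at most $4/(\pi\tau\rho)$. Consequently $g$ is a Laurent polynomial in $e^{2\pi iu/P}$, of degree at most $d=\lfloor\tau P/2\pi\rfloor$, and

$$|g|\le1,\qquad |g-e^{i\theta}|\le\frac{8}{\pi\tau\rho}.$$

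By the Fejér–Riesz theorem, $1-|g|^2=|h|^2$ for a Laurent polynomial $h$ of degree at most $d$. Let $\sigma',\sigma''$ be the other two Pauli matrices, and put

$$W=\operatorname{Re}g+i\sigma\operatorname{Im}g+i\sigma'\operatorname{Re}h+i\sigma''\operatorname{Im}h .$$

This is an $SU(2)$-valued even Laurent polynomial in $t=e^{i\pi u/P}$, of degree at most $2d$. Each factor in Haah's decomposition equals $e^{i\pi p^2Z/P}$ conjugated by an ancilla rotation. The time of $W$ is thus at most $2d\pi/(P\lambda)\le\tau/\lambda$, and it has $O(P)$ gates.

The operator norm of a quaternion is its Euclidean length. Therefore, pointwise in $u$,

$$\|W-e^{i\theta\sigma}\|^2=2-2\operatorname{Re}(ge^{-i\theta})\le\min\Big(4,\frac{16}{\pi\tau\rho}\Big)\le\frac{C}{\sqrt{\tau\rho}} .$$

The product of the three circuits approximates $V$ with the same bound, up to the constant.

On sets of the first kind in the definition of resolution, $\rho=\mu$. On an interval of the second kind, $\rho^{-1/2}$ is at most $\mu^{-1/2}$ plus the inverse square root of the $u$-distance to the endpoints. Its average over $u$ is therefore at most $C\mu^{-1/2}$. The same holds for its average over $y$, because $du/dy$ varies by at most a factor of 4 on the interval.

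Since $\Phi$ is constant on each such interval, the total squared error is at most

$$C(\tau\mu)^{-1/2}\|\Phi\|^2=C\mu^{-2/5}\|\Phi\|^2 .$$

This proves Lemma 3.

## Appendix C: Approximation by step functions

Let $h_n(p)$ be the normalized Hermite function of even order $n$, and let $f_n(y)$ be its image in the variable $y$. We use the identities $\|ph_n\|^2=\|h_n'\|^2=n+1/2$. The derivative $f_n'$ is the image of $(\ln2)(ph_n'+h_n/2)$.

By the Hermite equation, $h_n'^2+(2n+1-p^2)h_n^2$ has derivative $-2ph_n^2$, so it is largest at $p=0$. There $h_n'(0)=0$ and

$$h_n(0)^2=\pi^{-1/2}2^{-n}\binom{n}{n/2}\le[\pi(n+1)]^{-1/2}.$$

Since $4/(3\sqrt\pi)<1$, it follows that

$$h_n(p)^2\le(n+1)^{-1/2}\qquad\text{for }|p|\le\tfrac12\sqrt{2n+1}. \tag{C1}$$

We also use the Poincaré inequality. Replacing $f$ by its mean on a cell of length $w$ gives a squared error of at most $w^2\int|f'|^2$, with the integral taken over that cell.

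**Proof of Lemma 4.** Put $\eta=2^{-L}$, and let $\Pi$ project onto the regular functions with offset $b_0$. Choose $\varphi\in[0,2\pi)$ and $b_0\in[-L-1,-L]$ uniformly at random. For $\psi=\sum_nc_n|n\rangle$, the average over $\varphi$ removes the cross terms:

$$\mathbb E\,\|(1-\Pi)R(\varphi)\psi\|^2=\sum_n|c_n|^2\,\mathbb E\,\|(1-\Pi)f_n\|^2 .$$

Fix $n\le N$ and let $p_*=\eta\sqrt{n+1}$. Approximate $f_n$ by its mean on every cell that lies in $|p|\ge p_*$ and outside the margins, and by zero elsewhere. The squared error has four contributions.

1. The region below the blocks, and the cells not contained in $|p|\ge p_*$, lie in $|p|<2p_*$. By Eq. (C1), they carry mass at most $4\eta$.

2. Above the blocks, $p^2\ge(2N+1)/\eta$. This region carries mass at most $\eta/2$.

3. The mass in the margins, averaged over $b_0$, is at most $2\cdot2^{-q}=2\eta^3$.

4. In $I_i$ we have $|p|<2^i$, so the cell length is at most $2^{-q}p^{-2}$. The error on the retained cells therefore has norm at most
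$$2^{-q}\left(\frac{\|h_n'\|}{p_*}+\frac1{2p_*^2}\right)\le\eta^3\left(\frac1\eta+\frac1{2\eta^2}\right)\le\eta .$$
Its square is at most $\eta^2$.

These contributions sum to at most $5\eta$. Hence some choice of $\varphi$ and $b_0$ gives $\|(1-\Pi)R(\varphi)\psi\|^2\le5\eta<1$. The normalized projection is then within $\sqrt{10\eta}<4\cdot2^{-L/2}$ of $R(\varphi)\psi$. ∎

**The isometry in Theorem 1.** Put

$$\eta=\frac{\delta^2}{256(N+1)},\qquad L=\Big\lceil\log_2\frac{N+1}{\eta}\Big\rceil,\qquad Q=\Big\lceil\frac{2L(N+1)}{\eta}\Big\rceil .$$

Divide $[-L,L)$ into $Q$ cells of length $w=2L/Q$, and let $\Pi$ project onto the functions that are constant on these cells and vanish elsewhere.

For even $n\le N$, the mass of $f_n$ below $-L$ is at most $2\eta$ by Eq. (C1), and its mass above $L$ is at most $\eta$. Also $\|f_n'\|\le\|D|n\rangle\|\le n+1$, so the squared Poincaré error is at most $\eta^2$. Thus $\|(1-\Pi)f_n\|^2\le4\eta$.

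On the span of these $f_n$, the operator $1-\Pi$ therefore has norm at most $\sqrt{4\eta(N+1)}=\delta/8$. The isometry $\iota$ in the polar decomposition of $\Pi$ restricted to this span is then within $\delta/4$ of the inclusion map. Translating everything by $r/\ln2$ gives the statement for $\mathcal E_N$.

## Appendix D: The merging circuit

We prove Lemma 5. Let $F=-iY$, so that $F{\uparrow}={\downarrow}$ and $F^{-1}S(s)F=S(-s)$.

**Merging two cells.** Suppose that two adjacent cells of length $w$ carry the constant amplitudes $c_1\uparrow$ and $c_2\uparrow$. Call their union the parent cell, and perform the following steps.

1. Apply $F$ on the right cell.
2. Apply $S(w/2)$. The middle interval of length $w$ now carries $c_1\uparrow+\,c_2\downarrow$.
3. On that interval, rotate this spinor to $\gamma(\uparrow+\downarrow)$, where $\gamma=\sqrt{(|c_1|^2+|c_2|^2)/2}$.
4. Apply $S(-w/2)$.
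5. Apply $F^{-1}$ on the right cell.

The parent now carries the constant amplitude $\gamma\uparrow$, and no amplitude has left it along the way. Any number of disjoint parents can share the same three masks. We take these masks to be the identity on empty parents and everywhere outside the parents being merged.

We say that a block has *depth* $m$ if the state is constant on its cells of length $2^{-m}$. Initially $I_i$ has depth $2i+q$. The margins remain empty as long as the parents have length at most $2^{-q}$.

**Stage 1: from depth $2i+q$ to depth $i+q$.** In round $k=1,\dots,J-1$, we merge cells of length

$$w_i=2^{-(2i+q-k+1)}$$

in every block with $i\ge k$.

By Eq. (3), these cells have $u$-length at least $4^b2^{k-q-1}$. The amplitude in the blocks $i<k$ is separated from all jumps by the lower margin of $I_k$, whose $u$-length is at least $4^{b+k}2^{-q}$. The three shared masks of round $k$ therefore resolve the state at scale $2^k\mu_0$.

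Steps 2 and 4 now require a different translation in each block. Let $F_i$ be the mask equal to $1$ on $I_i$ and to $F$ elsewhere, and define

$$S_i(s)=F_i^{-1}S(s/2)F_iS(s/2).$$

We apply $S_i(\pm w_i/2)$ for the blocks $i\ge k$, one after another.

Before each application, all amplitude is at least $2^{-q}$ from the ends of the blocks. It moves by at most $w_i/2\le2^{-q-2}$, so it stays at least $2^{-q-1}$ from them. Hence $S_i(s)$ acts as $S(s)$ on block $i$ and as the identity on every other block.

The only jumps of $F_i$ are the ends of $I_i$. By Eq. (3), the state is at $u$-distance at least $4^{b+i-1}2^{-q-1}\ge4^i\mu_0$ from them.

Block $i$ takes part in $i$ rounds. It therefore uses $4i$ masks $F_i^{\pm1}$, and translations of total length $\sum_kw_i\le2^{-i-q}$. Summing over $i$, the translations in Stage 1 have length at most 1.

**Stage 2: from depth $i+q$ to depth 0.** For $m=J-1+q,\dots,1$, in decreasing order, we merge cells of length $w=2^{-m}$ in every block with $i\ge m-q$. We use the ordinary translations $S(\pm w/2)$.

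These cells have $u$-length at least

$$4^{b+\max(0,\,m-q)}\,2^{-m}\ge4^b2^{m-2q}.$$

Inactive blocks exist only when $m>q$, and then the margins are still empty. Their amplitude moves by $w/2$, stays within its block, meets no mask, and returns. It is separated from all jumps by the lower margin of $I_{m-q}$, whose $u$-length is at least $4^{b+m-q}2^{-q}\ge4^b2^{m-2q}$.

The three masks of step $m$ thus resolve the state at scale $2^m\mu_0$. The translations have total length $\sum_m2^{-m}\le1$. At the end of this stage the state is $\sum_i\gamma_i1_{I_i}\uparrow$, with $\gamma_i\ge0$.

**Stage 3: collecting the blocks.** For $i=J-1,\dots,1$, apply $F$ on $I_i$ and then $S(1/2)$. The interval $[b+i-\frac12,b+i+\frac12)$ now carries $\gamma_{i-1}\uparrow+\,\gamma_i\downarrow$. Rotate this spinor to $\sqrt{\gamma_{i-1}^2+\gamma_i^2}\uparrow$ and apply $S(-1/2)$. Block $i$ has been absorbed into block $i-1$, and all lower blocks are restored.

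At each of the two masks, the state is constant on unit intervals. The two highest occupied intervals have $u$-length at least $4^{b+i-2}$, and the others are at least that far from the jumps. Both masks therefore resolve the state at scale $4^i\mu_0$. The translations have total length $J-1$, and the final state is $1_{I_0}\uparrow$.

**Total cost.** The three stages use translations of length at most $J+1$ and $O(J^2+q)$ masks. Moreover,

$$\sum_j\mu_j^{-1/5}\le\mu_0^{-1/5}\Big[3\sum_{k\ge1}2^{-k/5}+\sum_{i\ge1}4i\,4^{-i/5}+3\sum_{m\ge1}2^{-m/5}+2\sum_{i\ge1}4^{-i/5}\Big].$$

All four series converge, which proves Eq. (7). ∎

## Appendix E: Photon-number moments

Suppose that a target satisfies $\langle(2A)^2\rangle\le3z^2$, where $z=\langle2A\rangle$. The Paley–Zygmund inequality gives $\Pr(2A>z/2)\ge1/12>(2\delta)^2$. Together with Markov's inequality, this yields

$$2N_{2\delta}+1>z/2,\qquad N_{\delta/2}\le2z/\delta^2. \tag{E1}$$

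Theorem 2 then gives $2\lambda T_\delta=\ln z+O(\ln(1/\delta))$.

For $|E_n\rangle$, Eq. (4) with $\ell=r$ gives $z=(2n+1)\omega/\Omega$ and

$$\langle(2A)^2\rangle=z^2+2(n^2+n+1)\sinh^22r\le3z^2 .$$

This proves Eq. (8).

For $|C_\alpha\rangle$, the mean photon number is $\bar n=|\alpha|^2\tanh|\alpha|^2$, and $\langle(2A)^2\rangle=4|\alpha|^4+8\bar n+1$. When $|\alpha|\ge1$ we have $|\alpha|^4\le2\bar n^2$, so $\langle(2A)^2\rangle\le2z^2$. This proves Eq. (9).

Finally, consider a protocol that takes $|E_0\rangle$ to $|E_N\rangle$, for even $N$, with error $\delta$. By Eqs. (6) and (E1), its output has $z\ge\delta^2(2N+1)\omega/2\Omega$. Lemma 1 gives $z\le e^{2\lambda T}\omega/\Omega$. Hence

$$2\lambda T\ge\ln(2N+1)-\ln(2/\delta^2),$$

and the dependence on $N$ in Theorem 1 is optimal up to a constant factor.
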